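\documentclass[11pt, a4paper]{article}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{xspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\etal}{\emph{et~al.}\xspace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NVD}{NVD}
\DeclareMathOperator{\FVD}{FVD}
\DeclareMathOperator{\VD}{VD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{Simpler Time-Space Trade-offs\\ for Voronoi Diagrams of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Voronoi diagram \emph{of order $k$} of $n$ planar sites groups the
points of the plane by their $k$ nearest sites. The orders $1$ and $n-1$
give the nearest and the farthest site diagram, $\NVD$ and $\FVD$.

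Suppose that the sites are read-only and that $O(s)$ words of workspace
are available. Banyassady~\etal [JoCG'18] showed how to report $\NVD$ and
$\FVD$ in $O((n^2/s)\log s)$ time. With a pipeline of $K$ simulated
processors, they also report all diagrams of order $1,\dots,K$, for
$K\in O(\sqrt s)$, in $O\bigl(\frac{n^2K^5}{s}(\log s+K\log K)\bigr)$
deterministic time or in
$O\bigl(\frac{n^2K^5}{s}(\log s+K\,2^{O(\log^*K)})\bigr)$ expected time.

We derive all these bounds from one method that needs no pipeline. It
traces one closed curve on the sphere for each site, and it reports the
diagram of any order $k$ or $n-k$ in
$O\bigl(\frac{n^2k^4}{s}\log s\bigr)$ deterministic time. Thus, the first
$K$ diagrams take $O\bigl(\frac{n^2K^5}{s}\log s\bigr)$ time, with no
restriction on $K$. With constant workspace, one diagram takes $O(n^2k)$
time.
\end{abstract}

\section{Introduction}

A small device may be able to read far more data than it can store. It
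must then recompute what it cannot remember, and we would like to know how
much time this costs. In computational geometry, this question is studied
in the \emph{limited workspace model}; see the survey by Banyassady,
Korman, and Mulzer~\cite{survey}.

In this model, the input is a set $P$ of $n$ \emph{sites} in the plane,
listed in an array that can be read at any position but not changed. For a
parameter $s\in\{1,\dots,n\}$, an algorithm has $O(s)$ writable words of
$\Theta(\log n)$ bits. A word holds a coordinate or an index, and
arithmetic on words takes constant time. The output goes to a write-only
stream. To \emph{report} a Voronoi diagram means to write each of its
edges to this stream exactly once. If several diagrams are requested, they
must appear one after the other, by increasing order. We write $\log s$
for $\max\{1,\log_2 s\}$.

\paragraph{Earlier Work and Our Results.}
Asano~\etal~\cite{AMRW} report the nearest site Voronoi diagram in
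$O(n^2)$ time with constant workspace, by walking around each cell.
Korman~\etal~\cite{KMRRSS} found a randomized trade-off for this diagram.
The work closest to ours is by Banyassady~\etal~\cite{BKMRRSS}, who prove
two theorems for $O(s)$ words of workspace.
\begin{enumerate}[label=(\Alph*)]
\item The nearest and the farthest site diagram can be reported in
$O((n^2/s)\log s)$ deterministic time~\cite[Theorem~4.2]{BKMRRSS}.
\item For $K\in O(\sqrt s)$, the diagrams of order $1,\dots,K$ can be
reported in $O\bigl(\frac{n^2K^5}{s}(\log s+K\log K)\bigr)$ deterministic
time or in $O\bigl(\frac{n^2K^5}{s}(\log s+K\,2^{O(\log^*K)})\bigr)$
expected time~\cite[Theorem~5.4]{BKMRRSS}.
\end{enumerate}
For (A), they walk around $s$ cells at once, scan the input in batches,
and treat the last unfinished cells separately. The farthest site case
also needs a trade-off for planar convex hulls~\cite{DE}. For (B), the
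walks around the cells of order $k+1$ start from the edges of order $k$.
These edges do not fit into memory, so $K$ algorithms are interleaved,
connected by buffers, and rerun in $K$ stages. The batches are handled by
sophisticated algorithms for higher-order diagrams~\cite{ChanTs,Ramos}.
The survey~\cite{survey} merges two phases in the proof of (A). We know of
no other proof of (B).

Our proof uses one walk per \emph{site} instead of one per \emph{cell}.
If the diagrams of order $k$ and $n-k$ are drawn on the two halves of a
sphere, the edges defined by a fixed site form a single closed curve. A
nearest neighbor of the site leads to a starting point on this curve, for
every $k$. Hence, each order can be computed on its own, and the pipeline
disappears. We also never need to identify a cell, to restart a walk at an
unbounded edge, or to treat the farthest site diagram separately.

In Section~\ref{sec:constant}, we trace the curves one by one. This takes
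$O(n^2k)$ time and constant workspace. For the first $K$ diagrams, it
lowers the bound $O(n^4K)$ mentioned in~\cite{BKMRRSS} to $O(n^2K^2)$. In
Section~\ref{sec:tradeoff}, we trace many curves at once, in
$O((n^2k^4/s)\log s)$ deterministic time. The case $k=1$ is (A). Summing
over $k$ gives (B), without the second term in the running time and
without the restriction on $K$. The survey~\cite{survey} asks for
algorithms that handle a single order, and orders beyond $\sqrt s$; ours
does both. Our algorithms rest on two classical results, stated in
Section~\ref{sec:prelim}: the size of a higher-order diagram, and the
construction of convex hulls in $\R^3$.

Several ingredients are known, although we prove them in the form that we
need. The batches and the three-phase schedule with big and small objects
are due to Banyassady~\etal~\cite{BKMRRSS}. The lifting map is
standard~\cite{ES}, and Chazelle and Edelsbrunner~\cite{CE} used
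arrangements to construct a single order directly. The points that have a
given site among their $k$ nearest sites form a star-shaped
region~\cite{EI}, whose boundary was studied by
Claverol~\etal~\cite{CHHM}. The gluing of two diagrams on the sphere and
the closed curves appear in the work of Claverol, de las Heras Parrilla,
and Huemer~\cite{CHH}. Lemma~\ref{lem:memory} is a version of Lee's
iteration~\cite{Lee} for $k$-set polytopes~\cite{Aur,EVW}, close to an
algorithm of Edelsbrunner and Osang~\cite{EO}. Our contribution is to
organize the computation around these curves, and to advance along them by
adding up depths over the batches (Lemma~\ref{lem:scan}).

\section{Preliminaries}\label{sec:prelim}

Let $P=\{p_1,\dots,p_n\}$, where we may assume that $n\ge4$. As
in~\cite{BKMRRSS}, the sites are in \emph{general position}: no three are
collinear and no four are cocircular. Let $S\subseteq P$ have $m\ge4$
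sites, and let $1\le k\le m-1$. We write $\VD^k(S)$ for the Voronoi diagram
of order $k$, so that $\NVD(P)=\VD^1(P)$ and $\FVD(P)=\VD^{n-1}(P)$. An
edge of $\VD^k(S)$ is a maximal connected set of points at which two sites
$p,q$ have the same distance, exactly $k-1$ sites are closer, and all
remaining sites are farther. We use the following two results.

\begin{fact}[Lee~\cite{Lee}]\label{fa:size}
The diagram $\VD^k(S)$ has $O(k(m-k))$ edges.
\end{fact}

\begin{fact}[Preparata and Hong~\cite{PH}]\label{fa:hull}
The convex hull of $N$ points in $\R^3$ can be computed deterministically
in $O(N\log N)$ time and $O(N)$ space.
\end{fact}

We lift each site $p$ to $\hat p=(p,\|p\|^2)\in\R^3$. A \emph{direction}
is a nonzero vector $w\in\R^3$ up to positive scaling, viewed as a point
on the unit sphere. The \emph{height} of $p$ in direction $w$ is
$\langle w,\hat p\rangle$. The words \emph{above}, \emph{below}, and
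\emph{tie} refer to heights. By general position, at most three sites can
have the same height. For $x\in\R^2$, let $w_x=(2x,-1)$. Then
\begin{equation}\label{eq:lift}
  \langle w_x,\hat p\rangle=\|x\|^2-\|x-p\|^2 .
\end{equation}
Thus, in direction $w_x$, the higher sites are those closer to $x$. In
direction $-w_x$, they are those farther from $x$.

Two sites $p,q\in S$ tie along a great circle $B(p,q)$. Any third site
$r\in S$ is above $p$ and $q$ on one open half of $B(p,q)$ and below them
on the other half. The two antipodal directions where $p,q,r$ tie are
called \emph{vertices}. The resulting $2(m-2)$ vertices on $B(p,q)$ are
distinct, and they cut it into open \emph{arcs}, each shorter than a
semicircle. We call them the arcs of $S$ that \emph{belong to} $p$ and $q$.
The \emph{depth} $d_S(w)$ of $w\in B(p,q)$ is the number of sites of $S$
strictly above $p$ and $q$. It is constant on each arc, and it differs by
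one between consecutive arcs. A \emph{$k$-arc} is an arc of depth $k-1$.
We store an arc in $O(1)$ words: its two sites, its depth, and its
endpoints with their third sites.

\begin{lemma}\label{lem:sphere}
The set $S$ has $O(km)$ $k$-arcs. Each of them yields, in constant time,
at most one edge of $\VD^k(S)$ and at most one edge of $\VD^{m-k}(S)$.
Every edge of either diagram is obtained exactly once.
\end{lemma}

\begin{proof}
The maps $x\mapsto w_x$ and $x\mapsto-w_x$ identify the plane with the
open southern and the open northern hemisphere. By~\eqref{eq:lift}, the
edges of $\VD^k(S)$ are the nonempty southern parts of the $k$-arcs. On a
northern part, $k-1$ sites are farther than $p$ and $q$, so $m-k-1$ sites
are closer. Hence, the nonempty northern parts are the edges of
$\VD^{m-k}(S)$. No arc lies in the equator, since $\hat p-\hat q$ is not
vertical. The count now follows from Fact~\ref{fa:size}.
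\end{proof}

Our task is therefore to list each $k$-arc of $P$ once. We need three
properties of the depth along a single circle.

\begin{lemma}\label{lem:circle}
Let $p,q\in S$, and consider the arcs of $S$ on $B(p,q)$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If some arc has depth $d$, then all depths between $d$ and $m-2-d$
occur.
\item At most $4k$ arcs have depth less than $k$.
\item If $q$ is a nearest neighbor of $p$ in $S$, then $w_{(p+q)/2}$ lies
on an arc of depth $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w$ on an arc of depth $d$, and move to $-w$ along either half of
$B(p,q)$. Each of the other $m-2$ sites changes sides exactly once. The
depth changes in unit steps and ends at $m-2-d$, which gives (i). If
$d<k$, then at most $k-1$ sites move down. So after $2k-1$ vertices, at
least $k$ sites have moved up, and they stay up. This gives (ii). For
(iii), note that the closed disk with diameter $pq$ contains no third site
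of $S$, as such a site would be closer to $p$ than $q$ is.
\end{proof}

\section{A Constant Workspace Algorithm for Every Order}
\label{sec:constant}

Fix $k\in\{1,\dots,n-1\}$. We first show that the $k$-arcs belonging to
one site form a closed curve, and then we explain how to follow it.

A \emph{meridian} of a site $p$ is a great semicircle from $w_p$ to
$-w_p$. By~\eqref{eq:lift}, $p$ is the unique highest site at the start of
a meridian and the unique lowest site at its end. Height differences are
linear in the direction. Hence, every other site overtakes $p$ exactly
once along a meridian, at a position that depends continuously on the
meridian.

\begin{lemma}\label{lem:tour}
The $k$-arcs of $P$ that belong to a site $p$, together with their
endpoints, form a simple closed curve, called the \emph{tour} of $p$. If
the tour arrives along $B(p,q)$ at a vertex $v$ with third site $r$, then
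it continues along the unique $k$-arc on $B(p,r)$ with endpoint $v$.
\end{lemma}

\begin{proof}
On each meridian of $p$, mark the $k$th of the $n-1$ overtaking positions,
counted with multiplicity. The mark depends continuously on the meridian
and avoids $\pm w_p$, so the marks form a simple closed curve.

Consider a direction $w$ at which $a$ sites are above $p$ and $b\le2$
other sites tie with $p$. It is marked if and only if $a<k\le a+b$. For
$b=0$, this is impossible. For $b=1$, it says that $w$ lies on a $k$-arc
belonging to $p$. For $b=2$, let $q$ and $r$ be the sites that tie with
$p$. The two arcs of $B(p,q)$ that meet at $w$ have depths $a$ and $a+1$.
So exactly one of them is a $k$-arc if $w$ is marked, and neither is
otherwise. The same holds for $B(p,r)$.
\end{proof}

Each $k$-arc lies on two tours. By Lemma~\ref{lem:sphere}, the $n$ tours
have $O(nk)$ arcs in total.

\begin{theorem}\label{thm:constant}
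Let $P$ be a read-only set of $n$ planar sites in general position, and
let $k\in\{1,\dots,n-1\}$. Each of $\VD^k(P)$ and $\VD^{n-k}(P)$ can be
reported in $O(n^2k)$ deterministic time with $O(1)$ words of workspace.
\end{theorem}

\begin{proof}
From a direction on $B(p,q)$, we can move to the next vertex in a given
sense of rotation by trying all third sites. Such a \emph{step} takes
$O(n)$ time and $O(1)$ words.

For each site $p$, we find a nearest neighbor $q$, and we take $k$ steps
along $B(p,q)$, starting from $w_{(p+q)/2}$. By
Lemma~\ref{lem:circle}(iii), all other sites start below $p$, so each of
the first $n-2$ vertices raises the depth by one. The $k$th step therefore
runs along a $k$-arc, and it ends at a vertex $v_0$ of the tour of $p$.

Now we follow the tour by Lemma~\ref{lem:tour} until we return to $v_0$.
At each vertex, we count the sites above $p$. This tells us which way to
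step along the new circle in order to have depth $k-1$. We output an arc
of the tour if $p$ has the smaller index among its two sites. Altogether,
there are $O(nk)$ steps.
\end{proof}

\section{A Time-Space Trade-off for Every Order}\label{sec:tradeoff}

With more workspace, we let many tours share one scan of the input. We aim
for $O((n^2k^4/s)\log s)$ time. If $s<4k^2$, Theorem~\ref{thm:constant}
already achieves this. So assume that $s\ge4k^2$, and set
\[
  t=\lfloor s/k\rfloor,\qquad\text{so that}\qquad 4k\le t\le n .
\]
We call an arc \emph{shallow} if its depth is less than $k$. First, we
find the shallow arcs of a set that fits into memory.

\begin{lemma}\label{lem:memory}
Let $S\subseteq P$ with $t\le|S|\le3t$. The shallow arcs of $S$ can be
listed, one at a time, in $O(k^2t\log s)$ time with $O(s)$ words of
workspace.
\end{lemma}

\begin{proof}
For $A\subseteq S$, let $\sigma(A)=\sum_{p\in A}\hat p$. For
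$j=1,\dots,k$, consider the polytope
\[
  \Pi_j=\conv\{\sigma(A): A\subseteq S,\ |A|=j\}.
\]
A sum $\sigma(A)$ is extreme in direction $w$ exactly if $A$ consists of
$j$ highest sites. If the sites of rank $j$ and $j+1$ do not tie, then $A$
is unique, and the extreme face is a vertex. If exactly two sites $p,q$
share these ranks, and $I$ is the set of sites above them, the face is the
edge from $\sigma(I\cup\{p\})$ to $\sigma(I\cup\{q\})$. If three sites
share these ranks, the face is a triangle, with one edge for each pair of
them. Hence, each vertex of $\Pi_j$ comes from a unique set $A$, and the
edges of $\Pi_j$ correspond one-to-one to the $j$-arcs of $S$. The
endpoints of an arc are the outer normals of the two triangles at its
edge.

We claim that the vertices of $\Pi_{j+1}$ are exactly the points
$\sigma(I\cup\{p,q\})$ given by the edges of $\Pi_j$. Each such point is a
vertex, because on the corresponding $j$-arc, the sites of $I\cup\{p,q\}$
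are strictly above all others. Conversely, suppose that the $j+1$ sites of
$A$ are strictly above all others in direction $w$. After perturbing $w$,
the set $A$ has a unique lowest site $p$, and $p$ never ties with two
sites at once on its meridian through $w$. Move from $w$ toward $w_p$
along this meridian. The sites below $p$ stay below, and eventually $p$
becomes the highest site. When $p$ first ties with some $q\in A$, we are
on a $j$-arc with $I=A\setminus\{p,q\}$. This proves the claim.

The vertices of $\Pi_1$ are the lifted sites. For $j=1,\dots,k$, we
compute $\Pi_j$ from its vertices by Fact~\ref{fa:hull}.\footnote{We
remove duplicates by sorting. All remaining points are vertices and all
facets are triangles. Thus, coplanar quadruples can be resolved by
symbolic perturbation without changing the face structure.} We then list
the $j$-arcs, generate the vertices of $\Pi_{j+1}$, and discard $\Pi_j$.
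Instead of the set $A$, a vertex stores $\sigma(A)$ and the two numbers
$\sum_{p_i\in A}i$ and $\sum_{p_i\in A}i^2$, in $O(1)$ words. Along an
edge with sites $p_a$ and $p_b$, these numbers change by $a-b$ and
$a^2-b^2$, which determines $a$ and $b$. So each edge is processed in
constant time. By Lemma~\ref{lem:sphere}, each of the $k$ polytopes has
size $O(kt)=O(s)$, and the bounds follow.
\end{proof}

The \emph{profile} of a pair $p,q$ in a set $S$ is the list of the shallow
arcs of $S$ on $B(p,q)$. By Lemma~\ref{lem:circle}(ii), it takes $O(k)$
words. A \emph{request} asks either for a nearest neighbor of a site in
$P$ or for the profile of a pair in $P$.

\begin{lemma}\label{lem:scan}
Any $t$ requests can be answered in $O(nk^2\log s)$ total time with $O(s)$
words of workspace.
\end{lemma}

\begin{proof}
Let $V$ consist of the sites named in the requests, padded with further
sites so that $t\le|V|\le2t$. We read $P\setminus V$ in $O(n/t)$ disjoint
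batches of at most $t$ sites.

For a batch $Q$, we can answer the requests within $S=V\cup Q$ as follows.
We list the shallow arcs of $S$ by Lemma~\ref{lem:memory}, and we look up
the sites of each arc in a sorted table of the requests. This gives the
requested profiles in $S$. It also gives the nearest neighbors in $S$: by
Lemma~\ref{lem:circle}(iii), it suffices to compare the sites that share a
listed arc with the requested site. Before the first batch, we answer the
requests within $V$ in the same way, and we keep these answers.

We maintain the answers for the union $U$ of $V$ and the batches read so
far. To pass from $U$ to $U\cup S$, we keep the closer of the two nearest
neighbors for each requested site. For a requested pair, $U\cap S=V$
implies
\[
  d_{U\cup S}=d_U+d_S-d_V .
\]
Removing sites cannot increase the depth. Thus, every shallow arc of
$U\cup S$ is the intersection of a shallow arc of $U$ with a shallow arc of
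$S$, and it lies in a shallow arc of $V$. We overlay these three profiles,
evaluate the formula on the pieces that all three cover, and keep the
pieces of depth less than $k$. This gives the new profile in $O(k^2)$
time.

Each batch takes $O(k^2t\log s)$ time, and all stored profiles take
$O(kt)=O(s)$ words.
\end{proof}

A site $p$ can trace its tour through requests alone. It first asks for a
nearest neighbor $q$, and then for the profile of $p,q$. By
Lemma~\ref{lem:circle}(i) and (iii), this profile contains a $k$-arc, where
the tour can start. By Lemma~\ref{lem:tour}, each further arc is found in
one more profile. Between requests, the site remembers only the starting
vertex and the current arc with its orientation. A tour with $\ell$ arcs
makes $\ell+1$ requests, so all tours together make $O(nk)$ requests.

It remains to keep a few long tours from causing many scans. For this, we
use the three-phase schedule of~\cite{BKMRRSS}, with sites in the role of
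cells.

\paragraph{First phase.}
We keep a pool of $t$ sites whose tours are unfinished. In one
\emph{round}, we answer the next request of each of them by
Lemma~\ref{lem:scan}. A site that completes its tour is replaced by the
next site of the input. We stop when the pool can no longer be filled.
Every round answers $t$ requests, so there are $O(nk/t)$ rounds. At the
end, fewer than $t$ sites have unfinished tours. We pad them with
arbitrary sites to a set $\mathcal B$ of exactly $t$ sites, stored in a
sorted table. The sites in $\mathcal B$ are \emph{big}, and all others are
\emph{small}. This phase produces no output.

\paragraph{Second phase.}
We repeat the same rounds. When the tour of $p_i$ visits an arc on
$B(p_i,p_j)$, we output the arc if $p_i$ is small and, in addition, $p_j$
is big or $i<j$. All small sites complete their tours. Hence, every
$k$-arc with at least one small site is output exactly once.

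\paragraph{Third phase.}
Suppose that a $k$-arc of $P$ belongs to two big sites $p$ and $q$. It
lies in an arc of $\mathcal B$ of some depth $d\le k-1$. Since
$t-2-d\ge k-1$, Lemma~\ref{lem:circle}(i) shows that $B(p,q)$ also carries
a $k$-arc of $\mathcal B$. So we apply Lemma~\ref{lem:memory} to
$\mathcal B$, store the pairs to which its $k$-arcs belong, and remove
duplicates. By Lemma~\ref{lem:sphere}, there are $O(kt)=O(s)$ such pairs.
We obtain their profiles in $P$ by $O(k)$ applications of
Lemma~\ref{lem:scan}. After each application, we output the $k$-arcs in
these profiles and discard the profiles.

\begin{theorem}\label{thm:tradeoff}
Let $P$ be a read-only set of $n$ planar sites in general position, let
$s\in\{1,\dots,n\}$, and let $k\in\{1,\dots,n-1\}$. Each of $\VD^k(P)$ and
$\VD^{n-k}(P)$ can be reported in
$O\bigl(\frac{n^2k^4}{s}\log s\bigr)$ deterministic time with $O(s)$ words
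of workspace.
\end{theorem}

\begin{proof}
For $s<4k^2$, we use Theorem~\ref{thm:constant}. Otherwise, the second and
the third phase output each $k$-arc of $P$ exactly once, and
Lemma~\ref{lem:sphere} turns the arcs into the edges of the desired
diagram. The running time is dominated by the $O(nk/t+k)=O(nk^2/s)$
applications of Lemma~\ref{lem:scan}, which take $O(nk^2\log s)$ time
each. Apart from the workspace for that lemma, we store only the pool, the
table $\mathcal B$, and $O(s)$ pairs.
\end{proof}

Both theorems of Banyassady~\etal follow.

\begin{corollary}\label{cor:main}
With $O(s)$ words of workspace, $\NVD(P)$ and $\FVD(P)$ can be reported in
$O((n^2/s)\log s)$ deterministic time. For every $K\in\{1,\dots,n-1\}$,
the diagrams $\VD^1(P),\dots,\VD^K(P)$ can be reported, in this order, in
$O\bigl(\frac{n^2K^5}{s}\log s\bigr)$ deterministic time.
\end{corollary}

\begin{proof}
For the first claim, take $k=1$ in Theorem~\ref{thm:tradeoff}. For the
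second, apply the theorem to $k=1,\dots,K$ in turn, reusing the workspace.
\end{proof}

\paragraph{A note on the output format.}
We report an edge by its two sites and its endpoints. The pipeline
of~\cite{BKMRRSS} also carries the $k-1$ closer sites with each edge of
$\VD^k(P)$. If these are wanted in the output, they can be added within
the same bounds. They are the $k-1$ highest sites in any direction $w$ on
the arc. In Theorem~\ref{thm:constant}, one more scan per arc writes them
out.

In Theorem~\ref{thm:tradeoff}, we collect the output arcs in groups of
$t$. We pick a direction $w$ on each arc, perturbed symbolically to break
ties. For each group, we read $P$ in disjoint batches of $t$ to $2t$
sites, and we build $\Pi_1,\dots,\Pi_{k-1}$ for each batch as in
Lemma~\ref{lem:memory}. After linear-time preprocessing, the extreme
vertex of a polytope in $\R^3$ in a given direction can be found in
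logarithmic time~\cite{DK}. The index sums at the $w$-extreme vertices of
$\Pi_j$ and $\Pi_{j-1}$ differ by the index of the $j$th highest site of
the batch (for $j=1$, the second sum is $0$). So for each $w$, we learn the
$k-1$ highest sites of the batch in sorted order, and we merge them with
the $k-1$ highest sites seen so far. Each of the $O(nk/t)$ groups takes
$O(nk^2\log s)$ time and $O(s)$ words, as in Lemma~\ref{lem:scan}.

\section{Conclusion}

Tracing one closed curve per site gives the known trade-offs for nearest
site, farthest site, and higher-order Voronoi diagrams by a single
argument. We have not tried to optimize the dependence on $k$. Indeed, the
bound of Theorem~\ref{thm:tradeoff} beats that of
Theorem~\ref{thm:constant} only when $s/\log s$ exceeds $k^3$. One factor
of $k$ is lost by storing a whole profile for each tour, and two more by
listing all shallow arcs of each batch. It would be interesting to know
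whether $O((n^2k/s)\log s)$ time suffices for the diagram of order $k$.

\end{document}
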